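\documentclass[12pt]{amsart}
\usepackage[top=30mm,bottom=30mm,left=30mm,right=30mm]{geometry}
\usepackage{amssymb}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\QH}{{QH}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SP}{\mathcal{SP}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the equivariant quantum Giambelli formula]
{A short proof that factorial $P$- and $Q$-Schur functions represent equivariant quantum Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

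\begin{abstract}
Ikeda, Mihalcea and Naruse presented the equivariant quantum cohomology rings of the maximal isotropic Grassmannians in terms of factorial $P$- and $Q$-Schur functions, and showed that these functions represent the Schubert classes. We give a short proof of their theorem, over the integers and in types C and D at once. Both quantum corrections are read off from a single expansion along the first row of a partition. The proof starts from the definition of the functions and the equivariant quantum Chevalley formula, and uses neither Pfaffians nor Gr\"obner bases.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Giambelli problem for the torus equivariant quantum cohomology of maximal isotropic Grassmannians. Its purpose is to give an elementary proof of the solution found by Ikeda, Mihalcea and Naruse \cite{IMN}.

Fix $n\ge1$. Let $\cG_n$ be either the Grassmannian $\LG(n)$ of Lagrangian subspaces of a symplectic space $\C^{2n}$ (type C), or one component $\OG(n)$ of the variety of maximal isotropic subspaces of an orthogonal space $\C^{2n+2}$ (type D). A maximal torus $T$ of $\mathrm{Sp}_{2n}$, respectively $\mathrm{SO}_{2n+2}$, acts on $\cG_n$, and $S=H_T^*(pt)$ is $\Z[t_1,\ldots,t_n]$, respectively $\Z[t_1,\ldots,t_{n+1}]$. The ring $\QH_T^*(\cG_n)$ of \cite{Kim} is a commutative graded algebra over $S[q]$, with $\deg t_i=1$ and with $\deg q=n+1$, respectively $2n$. As a module it is free on the Schubert classes $\sigma_\la$, of degree $|\la|$. These are indexed by the set $\SP(n)$ of the $2^n$ strict partitions with $\la_1\le n$. Our conventions for $t_i$ and $\sigma_\la$ are those of \cite{IMN}. The {\em Giambelli problem} asks for a presentation of this ring together with representatives of the classes $\sigma_\la$.

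\subsection{Statement of results}
Let $P_\la(x|t)$ and $Q_\la(x|t)$ be the factorial $P$- and $Q$-Schur functions in $x=(x_1,x_2,\ldots)$, whose definition is recalled in \S\ref{ss:def}. We set to zero every $t_i$ which is not a generator of $S$, so that these are symmetric functions with coefficients in $S$. We prove the following, which is \cite[Theorem 1.1]{IMN}.

\begin{thm}\label{thm:main}
(a) Write $P_\la=P_\la(x|t)$. As graded $S[q]$-algebras,
\[
\frac{S[q][P_1,\ldots,P_{2n}]}{\langle P_{n+1},\ldots,P_{2n-1},\,P_{2n}+(-1)^nq\rangle}\;\cong\;\QH_T^*(\OG(n)),
\]
by an isomorphism which takes $P_\la$ to $\sigma_\la$ for every $\la\in\SP(n)$.

(b) Write $Q_\la=Q_\la(x|t)$. As graded $S[q]$-algebras,
\[
\frac{S[q][Q_1,\ldots,Q_n,2Q_{n+1},Q_{n+2},\ldots,Q_{2n}]}{\langle 2Q_{n+1}-q,\,Q_{n+2},\ldots,Q_{2n}\rangle}\;\cong\;\QH_T^*(\LG(n)),
\]
by an isomorphism which takes $Q_\la$ to $\sigma_\la$ for every $\la\in\SP(n)$.
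\end{thm}

The numerators are the algebras of symmetric functions generated by the listed elements. That they contain $P_\la$, respectively $Q_\la$, is part of the assertion.

\subsection{Related work and idea of proof}
The Giambelli problem for $\cG_n$ was solved in ordinary cohomology by Pragacz \cite{Pr}, in quantum cohomology by Kresch and Tamvakis \cite{KT-LG,KT-OG}, and in equivariant cohomology by Ikeda and Naruse \cite{Ik,IN}, who used the functions of Ivanov \cite{Iv}. For $\OG(n)$, the Satake correspondence gives other approaches to the quantum case \cite{GM} and to the equivariant case \cite{AN}. A different description of $\QH_T^*(\LG(n))$, with $q$ inverted, comes from the Peterson isomorphism \cite{IKNY}. The only proof of Theorem \ref{thm:main} itself known to us is that of \cite{IMN}.

We keep the strategy of \cite{IMN}, which goes back to Mihalcea \cite{Mi-G}: one checks the Chevalley rule in the proposed quotient ring. The simplification comes from the following observation. Let $F_\la$ stand for $P_\la(x|t)$ in type D and for $Q_\la(x|t)$ in type C. Since the higher parameters $t_i$ vanish, the definition of $F_\la$ gives almost immediately
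\begin{equation}\label{eq:intro}
F_{(n+1,\nu)}=G_0F_{n+1}-G_1F_{n+2}+\cdots+(-1)^{n-1}G_{n-1}F_{2n}\qquad(\nu_1\le n-1),
\end{equation}
where $G_j$ is the coefficient of $v^j$ when one more variable $v$ is adjoined in the definition of $F_\nu$. The relations of type C leave only the first term of \eqref{eq:intro}, and those of type D leave only the last. These two terms are found by letting $v\to0$ and $v\to\infty$, and they give the quantum terms of the two Chevalley formulas.

Identity \eqref{eq:intro} takes the place of the factorial two-row formulas and the Pfaffian recurrences on which \cite{IMN} relies. For freeness we use only the classical, non-factorial, quadratic relations and a count of ranks. This removes the Gr\"obner bases and the auxiliary presentation by indeterminates, with its torsion argument in type C. Finally, we need not show beforehand that the $F_\la$ form a basis, and in place of the characterization theorem of \cite{Mi-C} we use the fact that $\sigma_{(1)}$ has distinct eigenvalues. No result of \cite{IMN}, and no special case of Theorem \ref{thm:main}, is assumed.

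The tools themselves are not new. For $t=0$ the expansion along the first row is the vertex operator construction of the $Q$-functions; see \cite{Ji} and \cite[Ch.~III, \S2]{Mac}. The reduction to square-free monomials occurs in \cite{Ik,IMN} and in \cite[Ch.~III, \S8]{Mac}, and our count is a finite form of the comparison of odd and strict partitions in the last reference. That divisors generate after localization is due to Ciocan-Fontanine, Kim and Sabbah \cite[Lemma 4.1.3]{CKS}; see also \cite[\S5]{BCMP}. We prove what we need of each.

\subsection{Organization}
Section \ref{sec:PQ} derives the first-row expansion and the Chevalley rule for the factorial functions. Section \ref{sec:QH} contains the geometric input. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Factorial $P$- and $Q$-Schur functions}\label{sec:PQ}
To treat both types together, define an integer $\eps$ and a sequence $a=(a_1,a_2,\ldots)$ by
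\[
\begin{array}{lll}
\eps=1,& a=(t_1,t_2,\ldots,t_{n+1},0,0,\ldots)&\text{for }\OG(n),\\[2pt]
\eps=2,& a=(0,t_1,\ldots,t_n,0,0,\ldots)&\text{for }\LG(n).
\end{array}
\]
In both cases $a_i=0$ for $i>n+1$. Put $(z|a)^k=(z-a_1)\cdots(z-a_k)$. We write $\ell(\la)$ for the number of nonzero parts of $\la$, and set $\la_i=0$ for $i>\ell(\la)$.

\subsection{Definition and one-row functions}\label{ss:def}
For a finite set $X$ of variables and $g_1,\ldots,g_\ell\in S[z]$, let
\begin{equation}\label{eq:def}
[g_1,\ldots,g_\ell]_X=\eps^\ell\sum_{(y_1,\ldots,y_\ell)}\ \prod_{k=1}^\ell\Bigl(g_k(y_k)\prod_{y\in X\setminus\{y_1,\ldots,y_k\}}\frac{y_k+y}{y_k-y}\Bigr),
\end{equation}
summed over sequences of $\ell$ distinct elements of $X$. The empty bracket is $1$. The bracket is a symmetric polynomial in $X$, since its product with the Vandermonde determinant is an antisymmetric polynomial. It is $S$-multilinear in the $g_k$. It is also alternating in them, because exchanging $y_k$ and $y_{k+1}$ changes the sign of the product of fractions.

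The bracket has the cancellation property
\begin{equation}\label{eq:cancel}
[g_1,\ldots,g_\ell]_{X,v,-v}=[g_1,\ldots,g_\ell]_X.
\end{equation}
Indeed, if $v$ or $-v$ occurs among the $y_k$, the first to occur contributes a factor with numerator $v+(-v)=0$. In the other terms the factors involving $v$ and $-v$ cancel in pairs. Setting $v=0$ in \eqref{eq:cancel}, we obtain two symmetric functions $[g_1,\ldots,g_\ell]^+$ and $[g_1,\ldots,g_\ell]^-$ in $x$, which restrict to \eqref{eq:def} for all $X$ of even, respectively odd, cardinality. For a strict partition $\la$ of length $\ell$ set
\[
F_\la^\pm=[(z|a)^{\la_1},\ldots,(z|a)^{\la_\ell}]^\pm,\qquad F_\la=F_\la^+.
\]
These are homogeneous of degree $|\la|$. By definition (\cite{Iv}, \cite[\S2.1]{IMN}), $F_\la$ is $P_\la(x|t)$ for $\OG(n)$ and $Q_\la(x|t)$ for $\LG(n)$.

For $y\in X$ put $w_y=\prod_{y'\in X\setminus\{y\}}(y+y')/(y-y')$. Grouping the terms of \eqref{eq:def} according to $y_1$ gives
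\begin{equation}\label{eq:rec}
[g_1,\ldots,g_\ell]_X=\eps\sum_{y\in X}w_y\,g_1(y)\,[g_2,\ldots,g_\ell]_{X\setminus\{y\}}.
\end{equation}
The ordinary one-row functions $P_k(x)$ have the generating series
\[
E(u)=\prod_{i\ge1}\frac{1+x_iu}{1-x_iu}=1+2\sum_{k\ge1}P_k(x)u^k,
\]
and we put $f_k=\eps P_k(x)$ for $k\ge1$. Comparing coefficients in the partial fraction expansion
\[
\prod_{y\in X}\frac{1+yu}{1-yu}=(-1)^{|X|}+2\sum_{y\in X}\frac{w_y}{1-yu},
\]
we find
\begin{equation}\label{eq:onerow}
[1]^+=0,\qquad [1]^-=\eps,\qquad [z^k]^\pm=f_k\quad(k\ge1).
\end{equation}
Thus $F_1=f_1=\eps\sum_i x_i$, and the $F_k$ and $f_k$ are related unitriangularly: if $S_+\subset S$ is the ideal generated by the $t_i$, then
\begin{equation}\label{eq:triang}
F_k-f_k\in\sum_{1\le j<k}S_+f_j=\sum_{1\le j<k}S_+F_j.
\end{equation}

\subsection{Expansion along the first row}
For a strict partition $\nu$, define symmetric functions $G_{\nu,j}^\pm$ by adjoining a variable $v$, which changes the parity:
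\[
F_\nu^\mp(v,x_1,x_2,\ldots)=\sum_{j\ge0}G_{\nu,j}^\pm(x)\,v^j.
\]

\begin{prop}\label{prop:row}
For $k>\nu_1$ we have
\begin{equation}\label{eq:row}
F_{(k,\nu)}^\pm=\sum_{j\ge0}(-1)^j\,G_{\nu,j}^\pm\,[z^j(z|a)^k]^\pm.
\end{equation}
The extreme coefficients are as follows.
\begin{enumerate}
\item[(i)] If $a_1=0$, then $G_{\nu,0}^\pm=F_\nu^\pm$.
\item[(ii)] $G_{\nu,j}^\pm=0$ for $j>\nu_1$. If $\nu\ne\emptyset$, then $G_{\nu,\nu_1}^\pm=\eps F^\pm_{(\nu_2,\nu_3,\ldots)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g$ be the sequence of the $(z|a)^{\nu_i}$, $1\le i\le\ell(\nu)$, and let $|X|$ have the parity given by the sign $\pm$. Then $[g]_{X,v}=\sum_jG_{\nu,j}^\pm(X)v^j$. Substitute $v=-y$ with $y\in X$. By \eqref{eq:cancel},
\[
[g]_{X\setminus\{y\}}=\sum_jG_{\nu,j}^\pm(X)(-y)^j.
\]
Inserting this into \eqref{eq:rec} gives \eqref{eq:row}.

Now consider the sum \eqref{eq:def} for $[g]_{X,v}$. If $a_1=0$ and $v=0$, the terms in which $v$ is one of the $y_i$ vanish, and in the others the fractions involving $v$ equal $1$. This proves (i).

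Part (ii) is clear for $\nu=\emptyset$. Otherwise the terms with $y_1=v$ add up to
\[
\eps\,(v|a)^{\nu_1}\prod_{y\in X}\frac{v+y}{v-y}\cdot F^\pm_{(\nu_2,\nu_3,\ldots)}(X).
\]
All the other terms have degree less than $\nu_1$ as rational functions of $v$, since each fraction has degree $0$. Letting $v\to\infty$ proves (ii).
\end{proof}

The expansion also shows that our functions lie in the rings of Theorem \ref{thm:main}. Set
\[
\Lambda^\circ=S[f_1,\ldots,f_n,\eps f_{n+1},\ldots,\eps f_{2n}].
\]

\begin{cor}\label{cor:member}
For $\la\in\SP(n)$, the functions $F_\la^\pm$ and $G_{\la,j}^\pm$ belong to $\Lambda^\circ$.
\end{cor}

\begin{proof}
The series $E(u)$ gives $f_k(v,x)=f_k+2\sum_{j=1}^{k-1}f_{k-j}v^j+\eps v^k$. Hence
\[
H(v,x)\in H(x)+\eps v\Lambda^\circ[v]
\]
for each generator $H$ of $\Lambda^\circ$, and so for all $H\in\Lambda^\circ$. It therefore suffices to treat $F_\la^\pm$, which we do by induction on the length, starting from $F_\emptyset^\pm=1$. Let $\la=(k,\nu)$. Taking $H=F_\nu^\mp$ shows that $G_{\nu,0}^\pm\in\Lambda^\circ$ and $G_{\nu,j}^\pm\in\eps\Lambda^\circ$ for $j\ge1$. By \eqref{eq:onerow}, $[z^j(z|a)^k]^\pm$ is an $S$-linear combination of $1,f_1,\ldots,f_{k+j}$. Since $k\le n$ and only $j\le\nu_1<n$ contribute, every term of \eqref{eq:row} lies in $\Lambda^\circ$.
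\end{proof}

\subsection{The Chevalley rule}
Let $r$ be the even number among $\ell(\la)$ and $\ell(\la)+1$, and put
\[
c_\la=\eps\sum_{i=1}^r a_{\la_i+1}.
\]
We write $\mu\to\la$ if $\mu\supset\la$ are strict partitions with $|\mu|=|\la|+1$. For $a_1=0$ the next formula is \cite[Theorem 6.2]{Iv}.

\begin{prop}\label{prop:chev}
For every strict partition $\la$,
\begin{equation}\label{eq:chev}
F_1F_\la=c_\la F_\la+\sum_{\mu\to\la}\eps^{\ell(\la)+1-\ell(\mu)}F_\mu.
\end{equation}
\end{prop}

\begin{proof}
Let $|X|$ be even, $\ell=\ell(\la)$ and $g_k=(z|a)^{\la_k}$. Multiply the term of \eqref{eq:def} indexed by $(y_1,\ldots,y_\ell)$ by
\[
F_1(X)=\eps(y_1+\cdots+y_\ell)+[z-a_1]_Y+a_1[1]_Y,\qquad Y=X\setminus\{y_1,\ldots,y_\ell\}.
\]
By \eqref{eq:onerow}, $[1]_Y=\eps(r-\ell)$. Summing, we get
\[
F_1F_\la=\eps\sum_{k=1}^\ell[g_1,\ldots,zg_k,\ldots,g_\ell]^++[g_1,\ldots,g_\ell,(z|a)^1]^++\eps(r-\ell)a_1F_\la.
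\]
Now use $zg_k=(z|a)^{\la_k+1}+a_{\la_k+1}g_k$, and discard the brackets with two equal entries.
\end{proof}

\section{The equivariant quantum cohomology rings}\label{sec:QH}
This section records the one geometric fact we use, and a consequence of it.

\subsection{The equivariant quantum Chevalley formula}
Let $\la\in\SP(n)$. For $\LG(n)$ put $\la^-=(\la_2,\la_3,\ldots)$ if $\la_1=n$. For $\OG(n)$ put $\la^-=(\la_3,\la_4,\ldots)$ if $(\la_1,\la_2)=(n,n-1)$. In all other cases a term indexed by $\la^-$ is read as zero.

\begin{thm}[Mihalcea \cite{Mi-C}]\label{thm:qchev}
In $\QH_T^*(\cG_n)$ one has
\begin{equation}\label{eq:qchev}
\sigma_{(1)}*\sigma_\la=c_\la\sigma_\la+\sum_{\mu\to\la,\ \mu\in\SP(n)}\eps^{\ell(\la)+1-\ell(\mu)}\sigma_\mu+q\,\sigma_{\la^-}.
\end{equation}
\end{thm}

\begin{rem}
The formula is proved in \cite[Theorem 6.4]{Mi-C} and \cite[\S8]{BM} for every $G/P$, its quantum part being that of \cite{FW}. Here is the translation. If $P$ is maximal, with fundamental weight $\omega$, and Schubert classes are indexed by cosets in $W/W_P$, the general formula reads, with our signs,
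\[
\sigma_{(1)}*\sigma_w=(\omega-w\omega)\sigma_w+\sum_\alpha d_\alpha\sigma_{ws_\alpha}+\sum_\alpha d_\alpha q^{d_\alpha}\sigma_{ws_\alpha}.
\]
The sums are over the roots with $d_\alpha=\langle\omega,\alpha^\vee\rangle>0$, and only terms of degree $\deg\sigma_w+1$ are kept.

For $\LG(n)$, the weight $w\omega$ attached to $\la$ is obtained from $\omega=t_1+\cdots+t_n$ by negating the $t_{\la_i}$. Passing to $ws_\alpha$ changes one sign ($d_\alpha=1$) or two signs ($d_\alpha=2$). A quantum term must lower $|\la|$ by $n$ in the first case, and so removes the part $n$. In the second case it would have to lower $|\la|$ by $2n+1$, which is impossible.

For $\OG(n)$, one negates the $t_{\la_i+1}$, $i\le r$, in $\omega=\frac12(t_1+\cdots+t_{n+1})$. Passing to $ws_\alpha$ changes two signs, with $d_\alpha=1$. A quantum term must lower $|\la|$ by $2n-1$, and so removes the parts $n$ and $n-1$. In both types $\omega-w\omega=c_\la$, and the sign changes which raise $|\la|$ by one give the sum in \eqref{eq:qchev}.
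\end{rem}

\subsection{Generation by the divisor class}
Let $K$ be the field of fractions of $S[q]$.

\begin{lem}\label{lem:cyclic}
The powers of $\sigma_{(1)}$ span $K\otimes_{S[q]}\QH_T^*(\cG_n)$ over $K$.
\end{lem}

\begin{proof}
At $q=0$ the matrix of multiplication by $\sigma_{(1)}$ is triangular, by \eqref{eq:qchev}. Its diagonal entries $c_\la$ are distinct, because $\la$ can be read off from the $t_i$ occurring in $c_\la$. So the discriminant of the characteristic polynomial is a nonzero element of $S[q]$. The minimal polynomial of $\sigma_{(1)}$ over $K$ therefore has degree $2^n$, which is the dimension of the algebra.
\end{proof}

\section{Presentations and Giambelli formulas in types C and D}\label{sec:proof}
Put $b_{n+1}=\eps F_{n+1}$ and $b_k=F_k$ for $n+2\le k\le 2n$, and let
\[
\Lambda=S[F_1,\ldots,F_n,b_{n+1},\ldots,b_{2n}].
\]
This ring contains $\eps F_k$ for all $k\le2n$, and it contains $\Lambda^\circ$ by \eqref{eq:triang}. The left-hand side of Theorem \ref{thm:main} is the quotient $\cA_n$ of $\Lambda[q]$ by the homogeneous relations
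\begin{equation}\label{eq:relations}
(b_{n+1},\ldots,b_{2n})=
\begin{cases}
(0,\ldots,0,(-1)^{n-1}q)&\text{for }\OG(n),\\
(q,0,\ldots,0)&\text{for }\LG(n).
\end{cases}
\end{equation}
By Corollary \ref{cor:member}, the functions $F_\la$ and $G_{\la,j}^+$ with $\la\in\SP(n)$ have images in $\cA_n$. We denote these by the same symbols.

\subsection{The Chevalley rule in $\cA_n$}

\begin{prop}\label{prop:chevA}
For $\la\in\SP(n)$, the following holds in $\cA_n$:
\[
F_1F_\la=c_\la F_\la+\sum_{\mu\to\la,\ \mu\in\SP(n)}\eps^{\ell(\la)+1-\ell(\mu)}F_\mu+qF_{\la^-}.
\]
\end{prop}

\begin{proof}
If $\la_1<n$, this is \eqref{eq:chev}. If $\la=(n,\nu)$, then \eqref{eq:chev} has exactly one term with $\mu\notin\SP(n)$, namely $\eps F_{(n+1,\nu)}$, and we must show that its image is $qF_{\la^-}$. Since $a_i=0$ for $i>n+1$, we have $z^j(z|a)^{n+1}=(z|a)^{n+1+j}$. So Proposition \ref{prop:row} gives
\begin{equation}\label{eq:key}
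\eps F_{(n+1,\nu)}=\sum_{j=0}^{n-1}(-1)^j\,G_{\nu,j}^+\cdot\eps F_{n+1+j},
\end{equation}
where both factors of each term lie in $\Lambda$. Now impose \eqref{eq:relations}.

For $\LG(n)$ we are left with $qG_{\nu,0}^+$. This is $qF_\nu=qF_{\la^-}$ by Proposition \ref{prop:row}(i).

For $\OG(n)$ we are left with $qG_{\nu,n-1}^+$. By Proposition \ref{prop:row}(ii), this is zero if $\nu_1<n-1$, and is $qF_{(\nu_2,\nu_3,\ldots)}=qF_{\la^-}$ if $\nu_1=n-1$. (For $n=1$ we have $\nu=\la^-=\emptyset$ and $G_{\emptyset,0}^+=1$.)
\end{proof}

\begin{ex}
Let $n=2$ and $\la=(2,1)$. From $F_1^-(v,x)=(F_1-\eps a_1)+\eps v$ we get $F_{(3,1)}=(F_1-\eps a_1)F_3-\eps F_4$. Hence the image of $\eps F_{(3,1)}$ is $qF_1$ for $\LG(2)$ and $q$ for $\OG(2)$.
\end{ex}

\subsection{Freeness of $\cA_n$ over $S[q]$}

\begin{lem}\label{lem:free}
The $S[q]$-module $\cA_n$ is free of rank $2^n$.
\end{lem}

\begin{proof}
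We claim that the products
\begin{equation}\label{eq:basis}
m\cdot f_{\la_1}\cdots f_{\la_{\ell(\la)}}\qquad(\la\in\SP(n),\ \ m\text{ a monomial in the $t_i$ and $b_k$})
\end{equation}
form a $\Z$-basis of $\Lambda$. Then $\Lambda[q]$ is free of rank $2^n$ over the polynomial ring $S[q][b_{n+1},\ldots,b_{2n}]$, and the lemma follows by the specialization \eqref{eq:relations}.

The coefficient of $u^{2i}$ in $E(u)E(-u)=1$ gives the classical relation
\begin{equation}\label{eq:quad}
f_i^2+2\sum_{j=1}^{i-1}(-1)^jf_{i+j}f_{i-j}+(-1)^i\eps f_{2i}=0\qquad(1\le i\le n).
\end{equation}
Let $\overline\Lambda$ be the quotient of $\Lambda$ by all the $t_i$ and $b_k$. By \eqref{eq:triang}, $\overline\Lambda$ is generated by $f_1,\ldots,f_n$, and the element $\eps f_k$ vanishes in it for $n<k\le2n$. In $\overline\Lambda$, relation \eqref{eq:quad} thus rewrites a monomial in $f_1,\ldots,f_n$ with a repeated factor as an integer combination of monomials in $f_1,\ldots,f_n$ of the same degree, whose indices have a larger sum of squares. This sum is bounded in each degree, so the square-free monomials span $\overline\Lambda$. By induction on the degree, the products \eqref{eq:basis} span $\Lambda$.

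On the other hand, $\log E(u)=2\sum_{k\text{ odd}}p_ku^k/k$, where the $p_k$ are the power sums. So for odd $k$ the function $P_k(x)$ is $p_k/k$ plus a polynomial in lower power sums. It follows that $S[\eps f_1,\eps f_3,\ldots,\eps f_{2n-1}]\subset\Lambda$ is a polynomial ring over $S$. The identity
\[
\prod_{i=1}^n\frac{1+u^i}{1-u^{n+i}}=\frac{\prod_{i=1}^n(1-u^{2i})}{\prod_{i=1}^{2n}(1-u^i)}=\prod_{i=1}^n\frac1{1-u^{2i-1}}
\]
shows that, in each degree, the number of products \eqref{eq:basis} equals the rank of this subring, and so is at most the rank of $\Lambda$. As these products span $\Lambda$, they are linearly independent.
\end{proof}

\subsection{Proof of the main theorem}
Define a degree-preserving $S[q]$-linear map
\[
\psi:\QH_T^*(\cG_n)\longrightarrow\cA_n,\qquad\psi(\sigma_\la)=F_\la\quad(\la\in\SP(n)).
\]
By Theorem \ref{thm:qchev} and Proposition \ref{prop:chevA}, $\psi(\sigma_{(1)}*\xi)=F_1\psi(\xi)$ for all $\xi$. Since $\psi(1)=1$, the map $\psi$ takes the $k$th quantum power of $\sigma_{(1)}$ to $F_1^k$ for every $k\ge0$. By Lemma \ref{lem:cyclic} it is therefore multiplicative after tensoring with $K$. By Lemma \ref{lem:free}, $\cA_n$ embeds in $K\otimes_{S[q]}\cA_n$, so $\psi$ itself is an algebra homomorphism.

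The image of $\psi$ contains $F_1,\ldots,F_n$, which generate the $S[q]$-algebra $\cA_n$. Thus $\psi$ is a surjection between free $S[q]$-modules of rank $2^n$, and hence is bijective. Its inverse is the isomorphism of Theorem \ref{thm:main}, in both cases (a) and (b). \qed

\begin{rem}
A presentation with independent generators follows as well. Use \eqref{eq:triang} to write \eqref{eq:quad} in terms of $F_1,\ldots,F_n$ and the $b_k$. This is possible because each $f_k$ with $k>n$ has a coefficient divisible by $\eps$. Replace $F_1,\ldots,F_n$ by indeterminates $Z_1,\ldots,Z_n$ and the $b_k$ by their values \eqref{eq:relations}, and call the resulting polynomials $R_1,\ldots,R_n$. The ring $S[q][Z_1,\ldots,Z_n]/\langle R_1,\ldots,R_n\rangle$ maps onto $\QH_T^*(\cG_n)$ by $Z_i\mapsto\sigma_{(i)}$. By the spanning argument of Lemma \ref{lem:free}, applied modulo $q$ and the $t_i$, it is spanned over $S[q]$ by the $2^n$ square-free monomials. So this map is an isomorphism.
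\end{rem}

\end{document}
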